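\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Pt}{\mathbb P^2}
\newcommand{\EEE}{\mathcal E}
\newcommand{\OOO}{\mathcal O}
\newcommand{\ZZZ}{\mathcal Z}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\tG}{\tilde\Gamma}

\begin{document}

\title[$Z$-splitting curves and minuscule vectors]
{$Z$-splitting curves for double plane sextics and minuscule vectors}
\author{Claude}
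\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimada classified, up to specialization, the $Z$-splitting lines and conics of plane sextics with simple singularities, together with the $Z$-splitting cubics that are needed to generate the N\'eron--Severi lattice of the double plane. His proof is a computer search through $11308$ lattice types. We give a short proof by hand. The class of a lift of a smooth $Z$-splitting curve defines a minuscule vector, and we deform the sextic so as to retain only a smallest root system whose span contains this vector.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The periods of $K3$ surfaces turn many questions on plane curves of degree $6$ into finite problems on lattices, which a machine can then settle. In this paper, we take a theorem that was obtained in this way, Shimada's classification of $Z$-splitting curves \cite{Sh}, and prove it by hand.

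\medskip
By a \emph{simple sextic} we mean a reduced curve $B\subset\Pt$ of degree $6$ over $\C$ all of whose singular points are of type $ADE$. It may be reducible. The double plane branched along $B$ is resolved by a $K3$ surface $X_B$. Roughly speaking, a plane curve is \emph{$Z$-splitting} for $B$ if it has two non-homologous lifts to $X_B$ and survives a general equisingular deformation of $B$.

\begin{example}
Zariski's sextic $f^3+g^2=0$, with $f$ and $g$ general forms of degrees $2$ and $3$, has six cusps \cite{Za}. The conic $f=0$ through the cusps is $Z$-splitting.
\end{example}

Shimada showed that, up to lattice type, every $Z$-splitting line is a specialization of one of four lines, and every $Z$-splitting conic is a specialization of one of six conics. The cubics that are needed, in addition to these curves and the components of $B$, to generate the N\'eron--Severi lattice all come from a single cubic \cite[Theorems 3.13, 3.19, 3.21 and 3.23]{Sh}. His proof begins with the list of the $11308$ lattice types of simple sextics, produced by the algorithm of Yang \cite{Ya}. A computer finds the $Z$-splitting curves of each type, and then finds for each curve an embedding of lattices that satisfies a vanishing condition. The refined period map converts these embeddings into families. We know of no other proof of the classification.

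The closest work by hand is due to Degtyarev. For irreducible sextics, he studied in \cite{D1} the group denoted by $G_B$ below. He used shortest representatives of its elements and the Riemann--Roch theorem to produce the conics of class-orders $3$, $5$ and $7$, and he related the $2$-torsion of $G_B$ to the reducibility of $B$. We borrow these ideas, and also the word ``weight''. He proved in \cite[Proposition 5.1.1]{D2} that the singular points of a simple sextic can be perturbed independently, and he studied an analogue of $Z$-splitting curves for trigonal curves in \cite{D3}.

\medskip
Our proof starts from an arbitrary smooth $Z$-splitting curve and deforms it. The projection of the class of a lift to the span of the exceptional curves is a minuscule vector. We choose a smallest subspace that is spanned by roots and contains this vector, and smooth everything outside this subspace. The class of the lift is not changed, so it remains the class of an irreducible curve, and the vanishing needed to deform the curve is automatic. After the deformation, only singular points of type $A$ are left, and the lift generates the local discriminant group at each of them. For lines and conics, the classification is then reduced to the two equations \eqref{eq:main}. The same deformation, applied to an arbitrary element of $G_B$, settles the case of cubics.

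\medskip
The paper is organized as follows. We fix the terminology in \S\ref{sec:def} and state the theorems in \S\ref{sec:main}. Minuscule vectors are discussed in \S\ref{sec:min}, and the deformation is constructed in \S\ref{sec:spec}. Lines and conics are classified in \S\ref{sec:lc}, and cubics in \S\ref{sec:cubic}. In \S\ref{sec:final}, we show that all eleven types occur, and make some remarks. No result of \cite{Sh}, \cite{Ya} or \cite{D1,D2,D3} is used in the proofs.

\section{Definitions}\label{sec:def}
The notions in this section are those of \cite{Sh}. Root lattices are negative-definite, and a \emph{root} is a vector of square $-2$.

Let $B$ be a simple sextic, let $\rho\colon X_B\to\Pt$ be the minimal resolution of the double plane, and let $\iota$ be the covering involution. Let $h$ be the class of the pull-back of a line, so that $h^2=2$. The \emph{degree} of a class $x$ is $(x,h)$. The set $\EEE_B$ of exceptional curves of $\rho$ is a basis of a root lattice $R_B=\bigoplus R_P$, where $P$ runs through the singular points of $B$. Its rank $\mu_B$ is at most $19$. We put
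$$
\Sigma_B:=\Z h\oplus R_B,\qquad
\Lambda_B:=(\Sigma_B\otimes\Q)\cap H^2(X_B,\Z),\qquad
G_B:=\Lambda_B/\Sigma_B .
$$
Let $\Theta_B\subset\Lambda_B$ be generated by $\Sigma_B$ and the classes of the reduced strict transforms $\tilde B_i$ of the irreducible components $B_i$ of $B$, and put $F_B:=\Lambda_B/\Theta_B$. The sextic $B$ is \emph{lattice-generic} if $\NS(X_B)=\Lambda_B$. We often omit the index $B$.

\begin{definition}
An irreducible plane curve $\Gamma\not\subset B$ is \emph{$Z$-splitting} if its strict transform has two components $\tG^+$ and $\tG^-$, the \emph{lifts} of $\Gamma$, whose classes are distinct and belong to $\Lambda_B$. Then $(B,\Gamma)$ is a \emph{$Z$-splitting pair}, and the order of $[\tG^+]$ in $G_B$ is its \emph{class-order}. We write $\ZZZ_n(B)\subset\Lambda_B$ for the set of classes of lifts of smooth $Z$-splitting curves of degree $n$.
\end{definition}

\begin{definition}
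The \emph{lattice data} of $(B,\Gamma)$ is $[\EEE_B,h,\Lambda_B,\{[\tG^+],[\tG^-]\}]$. Two pairs have the same \emph{lattice type} if some isometry of their lattices $\Lambda$ matches the other three entries. A lattice type $\lambda_0$ is a \emph{specialization} of $\lambda$ if there is an analytic family of $Z$-splitting pairs $(B_t,\Gamma_t)$ over a disc that has type $\lambda_0$ at $t=0$ and type $\lambda$ at every $t\ne0$.
\end{definition}

We use the following standard facts on $K3$ surfaces; see \cite{SD} or \cite[Chapter 2]{Hu}.
\begin{itemize}
\item[(K1)] If $x\in\NS(X_B)$ has positive degree, then $h^0(x)\ge 2+x^2/2$. Every root of degree $0$ in $\NS(X_B)$ lies in $R_B$.
\item[(K2)] We have $H^1=H^2=0$ for a nef and big line bundle, and for the line bundle of an irreducible curve.
\item[(K3)] A nef class $h$ of square $2$ is base point free unless $(x,h)=1$ for some isotropic $x\in\NS$. If it is base point free, it presents the surface as $X_B$ for a simple sextic $B$.
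\item[(K4)] A non-zero nef class of square $0$ is a multiple of the class of a smooth elliptic curve. The latter class is primitive and defines a pencil.
\end{itemize}

\section{Main results}\label{sec:main}
\subsection{The eleven lattice types}
Each row of Table \ref{table} defines lattice data as follows. To a fraction $a_P/m_P$ of the row we attach a chain $e_{P,1},\dots,e_{P,m_P-1}$ of type $A_{m_P-1}$, with dual basis $e_{P,i}^\vee$. Let $\EEE$ be the union of these chains, and put
$$
v^+:=\frac n2h+\sum_P e_{P,a_P}^\vee,\qquad
v^-:=\frac n2h+\sum_P e_{P,m_P-a_P}^\vee,\qquad
\Lambda:=\gen{h,\EEE,v^+}.
$$

\begin{table}[ht]
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{cc|l|l}
n&d&R_B&a_P/m_P\\ \hline
1&6&3A_5&1/6,\ 1/6,\ 1/6\\
1&8&A_3+2A_7&1/4,\ 1/8,\ 1/8\\
1&10&2A_4+A_9&1/5,\ 1/5,\ 1/10\\
1&12&A_3+A_5+A_{11}&1/4,\ 1/6,\ 1/12\\ \hline
2&3&6A_2&1/3,\ 1/3,\ 1/3,\ 1/3,\ 1/3,\ 1/3\\
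2&4&2A_1+4A_3&1/2,\ 1/2,\ 1/4,\ 1/4,\ 1/4,\ 1/4\\
2&5&4A_4&2/5,\ 2/5,\ 1/5,\ 1/5\\
2&6&2A_1+2A_2+2A_5&1/2,\ 1/2,\ 1/3,\ 1/3,\ 1/6,\ 1/6\\
2&7&3A_6&3/7,\ 2/7,\ 1/7\\
2&8&A_1+A_3+2A_7&1/2,\ 1/4,\ 3/8,\ 1/8\\ \hline
3&4&3A_1+4A_3&1/2,\ 1/2,\ 1/2,\ 1/4,\ 1/4,\ 1/4,\ 1/4
\end{array}
$$
\caption{The lattice types $\lambda_{n,d}$}\label{table}
\end{table}

\begin{proposition}\label{prop:exist}
For each row, $[\EEE,h,\Lambda,\{v^+,v^-\}]$ is the lattice data of a $Z$-splitting pair $(B,\Gamma)$ of class-order $d$, with $\Gamma$ smooth of degree $n$.
\end{proposition}

We denote this lattice type by $\lambda_{n,d}$. The types $\lambda_{1,d}$, $\lambda_{2,d}$ and $\lambda_{3,4}$ are the types $\lambda^P_{lin,d}$, $\lambda^P_{con,d}$ and $\lambda^P_{\mathrm{QC},n}$ of \cite{Sh}; see Remark \ref{rem:ident}.

\subsection{Lines and conics}
\begin{theorem}[{\cite[Theorems 3.13 and 3.19]{Sh}}]\label{thm:lc}
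Let $(B,\Gamma)$ be a $Z$-splitting pair of class-order $d$ with $n:=\deg\Gamma\le2$. Then $d\in\{6,8,10,12\}$ if $n=1$, and $3\le d\le8$ if $n=2$. In both cases, the lattice type of $(B,\Gamma)$ is a specialization of $\lambda_{n,d}$.
\end{theorem}

\subsection{The group $F_B$ and cubics}
\begin{theorem}[{\cite[Theorems 3.21 and 3.23]{Sh}}]\label{thm:cubic}
Let $B$ be a lattice-generic simple sextic.

{\rm (1)} If $B$ has a $Z$-splitting line or conic, then $F_B$ is non-zero and is generated by $\ZZZ_1(B)\cup\ZZZ_2(B)$.

{\rm (2)} Suppose that $B$ has no $Z$-splitting line or conic, and that $F_B\ne0$. Then $G_B\cong\Z/4\Z$, and $\ZZZ_3(B)$ has exactly two elements, each of which generates $G_B$. For every smooth $Z$-splitting cubic $E$, the lattice type of $(B,E)$ is a specialization of $\lambda_{3,4}$.

In particular, $\Lambda_B$ is always generated by $\Theta_B$, $\ZZZ_1(B)$, $\ZZZ_2(B)$ and $\ZZZ_3(B)$.
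\end{theorem}

\section{Minuscule vectors}\label{sec:min}
\subsection{Root lattices}
Let $R$ be a root lattice with a basis $\EEE$ of simple roots. A vector $u$ of the dual lattice $R^\vee$ is \emph{minuscule} if $|(u,r)|\le1$ for every root $r$; we allow $u=0$. It is \emph{dominant} if $(u,e)\ge0$ for all $e\in\EEE$. We recall two classical facts (\cite[VI.1.7 and VIII.7.3]{Bo}, \cite[Chapter 4]{CS}).
\begin{itemize}
\item[(R1)] In each class of $R^\vee/R$, the minuscule vectors are the vectors that minimize $-u^2$. They form one orbit of the Weyl group, so exactly one of them is dominant.
\item[(R2)] If a subspace $V\subset R\otimes\Q$ is spanned by roots, then $R\cap V$ is a root lattice.
\end{itemize}
For $A_{m-1}$, we identify $R^\vee/R$ with $\Z/m\Z$ by $e_a^\vee\mapsto a$. The dominant minuscule vectors are $0,e_1^\vee,\dots,e_{m-1}^\vee$, and
\begin{equation}\label{eq:A}
(e_a^\vee,e_b^\vee)=-a(m-b)/m\qquad(a\le b).
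\end{equation}

\begin{lemma}\label{lem:V}
Let $u\in R^\vee$ be minuscule, and let $V$ be minimal among the subspaces that are spanned by roots and contain $u$. Then every irreducible component of $R\cap V$ is of type $A$, and the projection of $u$ generates its discriminant group.
\end{lemma}

\begin{proof}
The projection of $u$ to a component of $R\cap V$ is minuscule. Hence we may assume that $R$ is irreducible and that $u$ lies in no proper subspace spanned by roots. In particular $u\ne0$, which excludes $E_8$. We are free to move $u$ by the Weyl group.

For $D_l\subset\Z^l$ with $l\ge4$, we can take $u=(0,\dots,0,1)$ or $u=\frac12(1,\dots,1,\pm1)$. These vectors lie in the hyperplane $x_1=x_2$, which is spanned by a root system $A_1+D_{l-2}$. For $E_6$ and $E_7$, in the numbering of \cite{Bo}, we can take $u=\pm\frac13(e_1-e_3+e_5-e_6)$ and $u=\frac12(e_2+e_5+e_7)$, respectively. These lie in the spans of $2A_2$ and $3A_1$.

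Therefore $R=A_{m-1}\subset\Z^m$. If $u$ has class $a$, then its coordinates take two values, one $a$ times and the other $m-a$ times. Put $g:=\gcd(a,m)$, and distribute the coordinates of each kind equally among $g$ blocks. Every block has sum zero, so $u$ lies in the span of $gA_{m/g-1}$. Thus $g=1$.
\end{proof}

\subsection{Weights}
Let $B$ be a simple sextic. Since $h/2\notin\Lambda$, the orthogonal projection embeds $G$ in $R^\vee/R=\bigoplus R_P^\vee/R_P$. We write $\gamma_P$ for the components of $\gamma\in G$.

\begin{definition}
For $\gamma\in G$, let $u(\gamma)\in R^\vee$ be the dominant minuscule vector in the class of $\gamma$. The \emph{weight} of $\gamma$ is $w(\gamma):=-u(\gamma)^2$. We call $\gamma$ \emph{even} or \emph{odd} according to the parity of the degrees of its representatives in $\Lambda$.
\end{definition}

The weight is a sum of local terms. A point of type $A_{m-1}$ with $\gamma_P=a$, where $0\le a<m$, contributes $a(m-a)/m$. For every integer $n$ with the parity of $\gamma$, the vector $\frac n2h+u(\gamma)$ lies in $\Lambda$ and represents $\gamma$. Since $\Lambda$ is even, we obtain from (K1) that
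\begin{equation}\label{eq:w}
w(\gamma)\in\tfrac12+2\Z\ \text{ for odd }\gamma,\qquad
w(\gamma)\in\{4,6,8,\dots\}\ \text{ for even }\gamma\ne0 .
\end{equation}
Elements of odd order are even.

\begin{lemma}\label{lem:smooth}
Let $D\subset X_B$ be a curve that $\rho$ maps isomorphically onto a smooth plane curve $\Gamma$. Then the projection of $[D]$ to $R^\vee$ is dominant and minuscule. Its class in $R_P^\vee/R_P$ is non-zero if and only if $P\in\Gamma$.
\end{lemma}

\begin{proof}
Dominance is clear, and $D$ meets $\rho^{-1}(P)$ if and only if $P\in\Gamma$. For such a point, take a line $L$ transversal to $\Gamma$ at $P$, and let $Z$ be the part of $\rho^*L$ supported over $P$. The equation of $L$ has a simple zero on $D\cong\Gamma$ over $P$, so $(D,Z)\le1$. On the other hand, $Z>0$, and $(Z,e)\le0$ for every exceptional curve $e$ over $P$. Hence $Z$ contains the fundamental cycle \cite{Ar}, which is the highest root of $R_P$. Therefore $0\le(D,r)\le1$ for all positive roots $r\in R_P$. A non-zero minuscule vector has non-zero class by (R1).
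\end{proof}

For a union $C$ of components $B_i$ of $B$, let $[C]\in G$ be the sum of the classes of the corresponding $\tilde B_i$. Its parity is that of $\deg C$. At a node of $B$, it is non-zero if and only if exactly one of the two branches belongs to $C$. The ramification formula for $\rho$ gives $[B]=0$. We write $G[2]$ for the kernel of multiplication by $2$.

\begin{lemma}\label{lem:iota}
{\rm (1)} The involution $\iota$ acts on $G$ as $-1$, and $\iota u(\gamma)=u(-\gamma)$.

{\rm (2)} The elements of $G[2]$ are the classes $[C]$. Hence $F_B=G/G[2]$.
\end{lemma}

\begin{proof}
For any divisor $D$, the divisors $D+\iota D$ and $\rho^*\rho_*D$ differ by exceptional curves, so $[D]+\iota[D]\in\Sigma$. Since $\iota$ permutes $\EEE$, assertion (1) follows from (R1). In particular $2[C]=0$. Conversely, let $2\gamma=0$. The class $\frac n2h+u(\gamma)$ is $\iota$-invariant, and is effective for large $n$. Its linear system contains an $\iota$-invariant divisor. Such a divisor is a sum of curves $\tilde B_i$, exceptional curves, and full strict transforms of plane curves not contained in $B$. The last two kinds have classes in $\Sigma$.
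\end{proof}

\begin{corollary}\label{cor:lift}
Let $\Gamma$ be a smooth $Z$-splitting curve of degree $n$, and let $\gamma\in G$ be the class of $\tG^+$. Then $[\tG^\pm]=\frac n2h+u(\pm\gamma)$ and $2\gamma\ne0$. For $n=1,2,3$, we have $w(\gamma)=5/2,\,4,\,9/2$, respectively.

Conversely, an irreducible curve $D\subset X_B$ with $[D]\in\Lambda$ and $2[D]\notin\Sigma$ is a lift of a $Z$-splitting curve of degree $(D,h)$.
\end{corollary}

\begin{proof}
The first part follows from the two lemmas and from $[\tG^+]^2=-2,-2,0$. In the second part, we have $\iota[D]\ne[D]$, because $[D]+\iota[D]\in\Sigma$.
\end{proof}

\section{Specialization}\label{sec:spec}
The first part of the next proposition is essentially \cite[Proposition 5.1.1]{D2}, and the extension of a curve by the vanishing of $H^1$ is also used in \cite[\S2 and \S6]{Sh}. We include the proof.

\begin{proposition}\label{prop:deform}
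Let $V\subset R_B\otimes\Q$ be spanned by roots. There is an analytic family of simple sextics $B_t$ over a disc with $B_0=B$, and there are identifications $H^2(X_{B_t},\Z)=H^2(X_B,\Z)$ preserving $h$, such that the following hold.

{\rm (1)} For $t\ne0$, we have $R_{B_t}=R_B\cap V$. All but countably many $B_t$ are lattice-generic.

{\rm (2)} A smooth $Z$-splitting curve $\Gamma$ with $v:=[\tG^+]\in\Q h+V$ extends, over a smaller disc, to a family of smooth $Z$-splitting curves $\Gamma_t$ with $[\tG_t^+]=v$.
\end{proposition}

\begin{proof}
If $\dim V=19$, take the constant family. Suppose that $\dim V<19$. By the local Torelli theorem \cite[Chapter 6]{Hu}, the base of the Kuranishi family of $X_B$ is an open subset of the period domain. The periods orthogonal to $\Q h+V$ form an open subset of a smooth quadric of positive dimension. This quadric lies in none of the countably many hyperplanes $x^\perp$ with $x\in H^2(X_B,\Z)\setminus(\Q h+V)$. Choose a disc in it, centered at the period of $X_B$, that lies in none of them either. Let $X_t$ be the resulting family of $K3$ surfaces, with periods $\omega_t$.

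For all but countably many $t$, we have $\NS(X_t)\otimes\Q=\Q h+V$. The orthogonal complement of $h$, $\operatorname{Re}\omega_t$ and $\operatorname{Im}\omega_t$ is negative-definite and varies continuously. Hence only finitely many roots of degree $0$ are orthogonal to some $\omega_t$ with $t$ in a compact set. After shrinking the disc, the roots of degree $0$ in $\NS(X_t)$ are therefore exactly the roots of $R_B\cap V$, for every $t\ne0$.

The class $h$ stays of type $(1,1)$, so it comes from a line bundle on the total space. By (K2) and base change, the sections of its positive multiples extend from $X_0$ to the nearby fibers. In particular $|h|$ stays base point free. We obtain a family of morphisms $\rho_t\colon X_t\to\Pt$, and $X_t=X_{B_t}$ by (K3). The sextics $B_t$ vary analytically: they are the discriminants of the quadratic equations satisfied by an extension of the anti-invariant section of $3h$. Now (1) follows from (K1) and (R2).

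In the same way, $\OOO(\tG^+)$ extends to the total space, and so does the section defining $\tG^+$, by (K2). For small $t$, its zero set $\tG_t^+$ is a smooth connected curve embedded by $\rho_t$, since this is so for $t=0$. We have $2v\notin\Sigma_B\supset\Sigma_{B_t}$, so the image of $\tG^+_t$ is $Z$-splitting by Corollary \ref{cor:lift}.
\end{proof}

\begin{definition}
Let $\gamma\in G_B$. We say that $(B,\gamma)$ is \emph{tight} if every singular point $P$ is of type $A$, say $A_{m_P-1}$, and $\gamma_P$ generates $\Z/m_P\Z$. We then orient the chains so that $\gamma_P=a_P$ with $0<a_P\le m_P/2$, and call the $a_P/m_P$ the \emph{fractions} of $(B,\gamma)$.
\end{definition}

The fractions are in lowest terms. The order of $\gamma$ is the least common multiple of the $m_P$, and $\sum(m_P-1)=\mu\le19$.

\begin{corollary}\label{cor:tight}
For every $\gamma\in G_B$, there is a family $B_t$ as above such that, for $t\ne0$, we have $\gamma\in G_{B_t}\subset G_B$ and $(B_t,\gamma)$ is tight. The inclusion preserves parity, and $w_B\le w_{B_t}$ on $G_{B_t}$, with equality at $\gamma$. If $\gamma$ is the class of a lift of a smooth $Z$-splitting curve, then this curve extends to the family.
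\end{corollary}

\begin{proof}
Choose $V$ for $u(\gamma)$ by Lemma \ref{lem:V}, and apply Proposition \ref{prop:deform}. The map $G_{B_t}\to G_B$ is injective, because $\Lambda_{B_t}\cap\Sigma_B=\Z h\oplus(R_B\cap V)=\Sigma_{B_t}$. The assertion on weights follows from the minimality in (R1) and from $u(\gamma)\in V$. The last assertion follows from Corollary \ref{cor:lift}.
\end{proof}

We call $(B_t,\gamma)$ with $t\ne0$ a \emph{tightening} of $(B,\gamma)$.

\begin{example}
The conic treated in \cite[\S7]{Sh} has $R_B=A_3+2A_7$ and $\gamma=(2,2,2)$. The proof of Lemma \ref{lem:V} cuts $A_3$ into $2A_1$ and each $A_7$ into $2A_3$. Thus a tightening has the fractions of $\lambda_{2,4}$.
\end{example}

\begin{lemma}\label{lem:two}
An element of order $2$ in $G_B$ has weight $4$ if it is even, and weight $5/2$ or $9/2$ if it is odd.
\end{lemma}

\begin{proof}
After tightening, $B$ has only nodes. The element is $[C]$ for a curve $C\subset B$ of some degree $k$ with $1\le k\le 5$. It is non-zero at exactly $k(6-k)$ nodes, so its weight is $k(6-k)/2$.
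\end{proof}

Let $(B,\gamma)$ be tight, and let $d$ be the order of $\gamma$. For a prime $p\mid d$, we denote by $s_p$ the sum of those $m_P$ that are divisible by the highest power of $p$ dividing $d$.

\begin{lemma}\label{lem:sp}
If $p$ is odd, then $s_p\ge24p/(p+1)\ge18$. If $d$ is even and the element $(d/2)\gamma$ is even, then $s_2=16$.
\end{lemma}

\begin{proof}
The element $\kappa:=(d/p)\gamma$ is non-zero exactly at the points counted in $s_p$. Hence the mean of the weights of $\kappa,2\kappa,\dots,(p-1)\kappa$ is
$$
\frac{s_p}{p-1}\sum_{j=1}^{p-1}\frac jp\Bigl(1-\frac jp\Bigr)=\frac{p+1}{6p}\,s_p .
$$
This is at least $4$ for odd $p$ by \eqref{eq:w}, and equals $4$ for $p=2$ by Lemma \ref{lem:two}.
\end{proof}

\section{Classification of $Z$-splitting lines and conics}\label{sec:lc}
Tightening preserves the degree and the class-order of a smooth $Z$-splitting curve. Hence Theorem \ref{thm:lc} follows from Corollary \ref{cor:tight} and the next proposition.

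\begin{proposition}\label{prop:lc}
Let $\Gamma$ be a $Z$-splitting curve of degree $n\le2$ and class-order $d$. Let $\gamma\in G$ be the class of $v:=[\tG^+]$, and suppose that $(B,\gamma)$ is tight. Then $(n,d)$ and the fractions of $(B,\gamma)$ form a row of Table \ref{table}, and $G=\gen\gamma$. Consequently, $(B,\Gamma)$ has the lattice data defined by this row.
\end{proposition}

\begin{proof}
\emph{Step 1: two equations.} We compute $v^2$ and, as in \cite[\S8.1]{Sh}, the integer $\tau:=(\tG^+,\tG^-)\ge0$. By Corollary \ref{cor:lift} and \eqref{eq:A},
$$
-2=\frac{n^2}2-\sum a_P+\sum\frac{a_P^2}{m_P},\qquad
\tau=\frac{n^2}2-\sum\frac{a_P^2}{m_P}.
$$
If $\tau>0$, then $n=2$, $\tau=1$, $\sum a_P=5$ and $\sum a_P^2/m_P=1$. The Cauchy--Schwarz inequality then gives $\sum m_P\ge25$. As there are at most five points, this contradicts $\mu\le19$. Thus $\tau=0$, and
\begin{equation}\label{eq:main}
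\sum a_P=3n,\qquad \sum\frac{a_P^2}{m_P}=\frac{n^2}2 .
\end{equation}
There are at most $3n$ points, so $\sum m_P\le19+3n$.

\smallskip
\emph{Step 2: lines.} A single point would have the fraction $3/18$, which is not in lowest terms. For two points, $4/m+1/m'=1/2$ means $(m-8)(m'-2)=16$. Since $m$ is odd, $(m,m')=(9,18)$, and the sum exceeds $22$. Hence there are three points, with $\sum1/m_P=1/2$ and $\sum m_P\le22$. The smallest $m_P$ is then $4$, $5$ or $6$, and the solutions are $(4,6,12)$, $(4,8,8)$, $(5,5,10)$ and $(6,6,6)$.

\smallskip
\emph{Step 3: conics.} Here $\gamma$ is even, so Lemma \ref{lem:sp} applies to every prime divisor of $d$. The fractions $a_P^2/m_P$ are in lowest terms and their sum is an integer. Hence a prime power dividing $d$ divides at least two of the $m_P$, and it is at most $9$, since $\mu\le19$. If it were $9$, it would divide exactly two of them, both equal to $9$. We would get $a^2+a'^2\equiv0\pmod 3$ with $a$ and $a'$ prime to $3$, which is impossible.

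Suppose that $p=7$ or $p=5$ divides $d$. Since $s_7\ge21$ or $s_5\ge20$, respectively, the multiples of $p$ among the $m_P$ form one of the lists
$$
(7,7,7),\quad(7,14),\quad(5,5,5,5),\quad(5,5,10),\quad(10,10),\quad(5,15).
$$
The other points have total rank at most $1,0,3,2,1,1$, respectively. If $d$ were even, we would have $s_2\le14$ or $s_2\ge20$. Another odd prime divisor $q$ would have $s_q\le15$. Hence $d=p$, and \eqref{eq:main} gives the numerators $(1,2,3)$ for $d=7$ and $(1,1,2,2)$ for $d=5$.

In the remaining cases $d$ divides $24$. Suppose that $12\mid d$. Since $s_2+s_3>25\ge\sum m_P$, some point is counted in both sums. As $m_P\le20$, this point has $m_P=d=12$. Since $5^2/12>2$, all numerators are $1$, so there are six points. Among the other five $m_P$, one equals $4$ because $s_2=16$, and the multiples of $3$ have sum at least $6$ because $s_3\ge18$. Thus $\sum m_P\ge12+4+3+3+2+2=26$, a contradiction. Since $d\ge3$, we are left with $d=3,4,6,8$.

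If $d=3$, $4$ or $6$, then all numerators are $1$, and there are six points. For $d=4$, the equation $\sum1/m_P=2$ gives $(2,2,4,4,4,4)$. For $d=6$, it says that $2$ and $6$ occur equally often, and $s_2=16$ says that each occurs twice. If $d=8$, then exactly two points have $m_P=8$. Their numerators are not $(3,3)$, because $18/8>2$. They are not $(1,1)$, because the other $m_P$ would be $(2,2,2,4)$, giving $\mu=20$. So they are $(1,3)$, and the other $m_P$ are $(2,4)$.

\smallskip
\emph{Step 4: the group $G$.} In every row, the last point $P_0$ has the fraction $1/d$. Hence $G=\gen\gamma\oplus G_0$, where $G_0:=\{\delta\in G\mid\delta_{P_0}=0\}$. For $\delta\in G_0$, the table shows that
$$
w(\delta)\le\tfrac14\textstyle\sum_{P\ne P_0}m_P\le4 .
$$
If $\delta\ne0$ is even, then equality holds throughout by \eqref{eq:w}. This forces $\delta_P=m_P/2$ for all $P\ne P_0$, and $(n,d)=(2,4)$. But then $(v,u(\delta))=-5/2$, although $u(\delta)\in\Lambda$. Thus $G_0$ has no non-zero even element.

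A non-zero $\delta\in G_0$ is therefore odd of order $2$, and $w(\delta)=5/2$ by Lemma \ref{lem:two}. Let $S$ be the set of points where $\delta_P\ne0$. The $m_P$ with $P\in S$ are even and have sum $10$. The class $x:=\frac12h+u(\delta)$ has square $-2$, so it is the class of an effective divisor of degree $1$. This divisor does not contain $\tG^+$, for otherwise $n=1$ and $\delta=\gamma$. Hence
$$
(v,x)=\tfrac12\bigl(n-\textstyle\sum_{P\in S}a_P\bigr)
$$
is a non-negative integer, and so $\sum_{P\in S}a_P=n$. Thus either $S$ is one point with $m_P=10$, or $n=2$ and $S$ has the fractions $(1/2,1/8)$ or $(1/4,1/6)$. No row contains such a set $S$ avoiding $P_0$. Hence $G_0=0$.

Now $\Lambda=\Sigma+\Z v$, and the classes of the lifts are $v^\pm$ by Corollary \ref{cor:lift}.
\end{proof}

\section{Generators of $F_B$}\label{sec:cubic}
Let $H=H_B$ be the subgroup of $G$ generated by $G[2]$ and the elements of weight at most $4$. For a tightening $(B_t,\gamma)$ we have $H_{B_t}\subset H_B$. Hence the condition $\gamma\notin H$ is preserved by tightening.

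\begin{lemma}\label{lem:odd}
Every element $\gamma\in G$ of odd order lies in $H$.
\end{lemma}

\begin{proof}
Suppose that $\gamma\notin H$. We may assume that $(B,\gamma)$ is tight. All $m_P$ are odd, so $\mu\le18$, and \eqref{eq:w} gives
$$
6\le w(\gamma)\le\sum\frac{m_P+1}{4m_P}(m_P-1)\le\frac\mu3\le6 .
$$
Thus $R=9A_2$. The orthogonal complement of $\Lambda$ in the unimodular lattice $H^2(X_B,\Z)$ has rank $3$, so $\Lambda^\vee/\Lambda$ is generated by three elements. Its $3$-part is elementary of order $3^9/|G|^2$, whence $|G|\ge27$. Take $\delta\in G\setminus\gen\gamma$. At each cusp, exactly two of $\delta$, $\delta+\gamma$ and $\delta-\gamma$ are non-zero. So their weights have sum $12$, and each weight is $4$ by \eqref{eq:w}. Then $\gamma\in H$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:four}
Suppose that $\gamma\in G\setminus H$ and that the order $d$ of $\gamma$ is a power of $2$. Then $\gamma$ is odd, $d=4$ and $w(\gamma)=9/2$. Every tightening of $(B,\gamma)$ has the singularities $3A_1+4A_3$.
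\end{lemma}

\begin{proof}
We may assume that $(B,\gamma)$ is tight. We have $d\in\{4,8,16\}$, and $s_2=16$ by Lemma \ref{lem:sp}. Let $c$ be the number of components of $B$, and let $i$ be the number of nodes. The genus formula gives
\begin{equation}\label{eq:genus}
\textstyle\sum m_P/2\le9+c .
\end{equation}

If $d=16$, there is one point $A_{15}$, and the other points have $m_P\le4$. Then $w(4\gamma)=3$, contrary to \eqref{eq:w}.

If $d=8$, then $R=iA_1+jA_3+2A_7$ with $i+3j\le5$. Since $w(2\gamma)=3+j$, we have $j=1$ and $i\le2$. For $\delta\in G[2]$, let $i(\delta)$ be the number of nodes at which $\delta$ vanishes. Then
$$
w(\gamma+\delta)+w(3\gamma+\delta)=i(\delta)+\tfrac32+2\bigl(\tfrac78+\tfrac{15}8\bigr)=i(\delta)+7 .
$$
Both weights exceed $4$. So $i=2$, and every $\delta\in G[2]$ vanishes at both nodes. Distinct components of $B$ therefore meet only at the other three points, with even multiplicities whose total is at most $10$. In particular, no two components have odd degree, and hence none has. Since $c\ge3$ by \eqref{eq:genus}, the sextic consists of three conics. Their intersection multiplicities have total $12$, a contradiction.

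Thus $d=4$, $R=iA_1+4A_3$ and $w(\gamma)=3+i/2>4$. By \eqref{eq:w}, either $i=3$, as claimed, or $i\ge6$. In the latter case $c\ge5$ by \eqref{eq:genus}. Since $B$ has tacnodes, it consists of a conic and four lines. Then $i=6$, and the nodes are the six intersection points of the lines. Let $C$ be the union of two of the lines. Then $[C]$ is non-zero at four nodes, so $w(\gamma+[C])=3+1=4$. This contradicts $\gamma\notin H$.
\end{proof}

\begin{proposition}\label{prop:H}
If $H\ne G$, then $G$ is cyclic of order $4$, and its generators are odd of weight $9/2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:odd}, there is $\gamma\notin H$ whose order is a power of $2$. By Lemma \ref{lem:four}, all elements of $\gamma+G[2]$ are odd, of order $4$ and of weight $9/2$. Hence all elements of $G[2]$ are even, and every component of $B$ has even degree.

Suppose that $B$ is the union of three smooth conics $C_1$, $C_2$, $C_3$, numbered so that $2\gamma=[C_1]$. By Lemma \ref{lem:smooth}, we have $[C_k]_P\ne0$ if and only if $P\in C_k$. A common point of the three conics would be of type $D_{2l}$. Its discriminant group is killed by $2$, which is incompatible with $2\gamma_P\ne0$. So every singular point lies on just two conics, and is of type $A_{m-1}$, where $m/2$ is their intersection multiplicity. At a point of $C_1$, both $\gamma$ and $\gamma+[C_2]$ have order $4$ and contribute $3m/16$. At a point of $C_2\cap C_3$, one of them vanishes and the other contributes $m/4$. Hence
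$$
9=w(\gamma)+w(\gamma+[C_2])=2\cdot\tfrac3{16}\cdot16+\tfrac14\cdot8=8,
$$
which is absurd. So $B$ has at most two components, and $|G[2]|\le2$. The $2$-part of $G$ is therefore cyclic. It is generated by $\gamma$, because an odd element is not divisible by $2$.

It remains to exclude an element $\kappa$ of odd prime order $p$. We may assume that $(B,\gamma+\kappa)$ is tight, so that every $m_P$ divides $4p$. We still have $\gamma\notin H$, and hence $w(\gamma)=9/2$. Since $s_2=16$, the multiples of $4$ among the $m_P$ are $(4,4,4,4)$ or $(4,12)$. They contribute $3$ to $w(\gamma)$, so the other even $m_P$ have sum $6$. In the first case, the remaining points have total rank at most $7$, and $s_p\le14$, contrary to Lemma \ref{lem:sp}. In the second case $p=3$. The remaining points have total rank at most $5$, and the multiples of $3$ among their $m_P$ have sum at least $6$. They therefore reduce to one point with $m_P=6$. A suitable generator of $\gen{\gamma+\kappa}$ then has the fractions $(1/4,1/6,1/12)$ and weight $5/2$. This gives $\gamma\in H$, a contradiction.
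\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
We first show that $H$ is generated by $G[2]$ and $\ZZZ_1(B)\cup\ZZZ_2(B)$. These classes lie in $H$ by Corollary \ref{cor:lift}. Conversely, let $w(\gamma)\le4$. By \eqref{eq:w} and (K1), the representative $\frac n2h+u(\gamma)$ with $n\in\{1,2\}$ is the class of an effective divisor. Each component of this divisor has degree at most $2$, and has its class in $\Lambda$ because $B$ is lattice-generic. By Corollary \ref{cor:lift}, this class maps to $G[2]$ or belongs to $\ZZZ_1(B)\cup\ZZZ_2(B)$.

(1) A $Z$-splitting line or conic gives an element of $H\setminus G[2]$. Hence $F_B\ne0$, and $H=G$ by Proposition \ref{prop:H}.

(2) Here $H=G[2]\ne G$. So $G=\gen\gamma$ has order $4$, with $\gamma$ odd of weight $9/2$. Put $v^\pm:=\frac32h+u(\pm\gamma)$. Then $\ZZZ_3(B)\subset\{v^+,v^-\}$ by Corollary \ref{cor:lift}. There is no curve of degree $1$ on $X_B$, since it would have class $\pm\gamma$ and would be a lift of a $Z$-splitting line. As $(v^\pm)^2=0$, the system $|v^\pm|$ has a non-zero moving part, which must have degree at least $2$. The fixed part thus consists of exceptional curves, and $v^\pm$ is non-negative on these. Hence $v^\pm$ is nef. By (K4) and the absence of curves of degree $1$, it is the class of a smooth elliptic curve. This curve is a lift of a $Z$-splitting cubic, which is smooth because its geometric genus is $1$. Therefore $\ZZZ_3(B)=\{v^+,v^-\}$.

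Finally, let $E$ be a smooth $Z$-splitting cubic, and extend it to a family $(B_t,E_t)$ by Corollary \ref{cor:tight}. For $t\ne0$, we have $R_{B_t}=3A_1+4A_3$ by Lemma \ref{lem:four}, and $G_{B_t}=\gen\gamma$ because $G_{B_t}\subset G_B$. By Corollary \ref{cor:lift}, the pair $(B_t,E_t)$ has the lattice data defined by the last row of Table \ref{table}.
\end{proof}

\section{Examples and final remarks}\label{sec:final}
\subsection{Proof of Proposition \ref{prop:exist}}
By \S\ref{sec:lc} and \S\ref{sec:cubic}, it is enough to find one $Z$-splitting pair for each $(n,d)$ with $n\le2$, and one lattice-generic sextic with $H\ne G$.

\smallskip
\emph{Lines.} For $d=6,8,10$, consider the sextic
$$
f\cdot(fg^2-z^{d/2})=0,
$$
where $f$ and $g$ are general forms in $x,y,z$ of degrees $6-d/2$ and $d/2-3$. By Bertini's theorem, it is smooth off the line $z=0$. It has points $A_{d-1}$ at $f=z=0$, and points $A_{d/2-1}$ at $g=z=0$. For $d=12$, consider $(xy-z^2)Q=0$, where
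\begin{align*}
Q&:=(xy-z^2)\bigl((x-y)^2-4z^2\bigr)+4x^2z^2\\
&\phantom{:}=\tfrac1{16}\bigl(8z^2+(x-y)(3x+y)\bigr)^2-\tfrac1{16}(x-y)^3(9x-y).
\end{align*}
The second expression shows that the only singular point of the quartic is a point $A_5$ at $(1:1:0)$. The first shows that the quartic meets the conic at $(1:0:0)$ and $(0:1:0)$ with multiplicities $2$ and $6$.

In all four cases, $R_B$ is as in Table \ref{table}, the three singular points lie on $\Gamma:=\{z=0\}$, and the equation restricts to a non-zero square on $\Gamma$. So $\Gamma$ has two lifts. Write the class of one of them as $\frac12h+u+\eta$, with $u\in R^\vee$ and $\eta\perp\Sigma$. Then $-u^2-\eta^2=5/2$. Lemma \ref{lem:smooth} gives $-u^2\ge\sum(1-1/m_P)=5/2$. By the Hodge index theorem $\eta=0$, and $u$ has class $\pm1$ at each point. Thus $\Gamma$ is $Z$-splitting of class-order $d$.

\smallskip
\emph{Conics and the cubic.} Suppose that $B'$ is lattice-generic, and that $G_{B'}$ is generated by an even element $\gamma'$ of weight $4$ and of order at least $3$. An effective divisor of class $h+u(\gamma')$ then has a single non-exceptional component, of degree $2$. By Corollary \ref{cor:lift}, it is a lift of a $Z$-splitting conic, and its class in $G_{B'}$ is $\gamma'$. So, for conics, it suffices to find such $(B',\gamma')$ with $\gamma'$ of order $3,\dots,8$.

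Let $\gamma$ be the class of a lift of one of the four lines above. It generates $G_B$ by Proposition \ref{prop:lc}, and $w(k\gamma)=3k-k^2/2$ for $k=2,3$. Let $(B',k\gamma)$ be a lattice-generic tightening of $(B,k\gamma)$. The group $G_{B'}$ is contained in the cyclic group $G_B$ and is killed by the order of $k\gamma$, so it equals $\gen{k\gamma}$. With $k=2$, we obtain conics of class-orders $3,4,5,6$. With $k=3$ and $d=12$, the group $G_{B'}$ has order $4$ and its generators have weight $9/2$, so $H_{B'}\ne G_{B'}$.

For the class-orders $7$ and $8$, let $M$ be the overlattice of $R=3A_6$ generated by the class $\gamma'=(1,2,3)$, or of $R=A_1+A_3+2A_7$ generated by $\gamma'=(1,1,1,3)$. Every non-zero multiple of $\gamma'$ has weight $4$. Hence $M$ is even, and its roots lie in $R$. In the first case, $M^\vee/M$ has order $7$ and is generated by $(2,6,0)$, of square $-2/7$ modulo $2$. In the second case, it has order $8$ and is generated by the orthogonal elements $(1,0,4,0)$ and $(0,1,6,0)$, of squares $-1/2$ and $-1/4$ modulo $2$. These forms are opposite to the discriminant forms of the lattices
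$$
T=\begin{pmatrix}2&1\\1&4\end{pmatrix}\qquad\text{and}\qquad
T=\begin{pmatrix}2&0\\0&4\end{pmatrix},
$$
respectively. So $M$ and $T$ glue to an even unimodular lattice of signature $(2,18)$ \cite[\S1.6]{N1}. Adding a hyperbolic plane that contains $h$, we embed $\Z h\oplus M$ primitively in the $K3$ lattice. By the surjectivity of the period map \cite[Chapter 7]{Hu}, it is the N\'eron--Severi lattice of a $K3$ surface. After reflections and a change of sign, $h$ is nef. All degrees are even, so (K3) gives the required sextic $B'$. \qed

\subsection{Remarks}
\begin{remark}\label{rem:ident}
The types $\lambda^P_{lin,d}$, $\lambda^P_{con,d}$ and $\lambda^P_{\mathrm{QC},n}$ are defined in \cite{Sh} by pairs that have the degree, the class-order and the singularities of the rows of Table \ref{table}. The last pair also satisfies the hypothesis of Theorem \ref{thm:cubic}\,(2). For any such pair, tightening does not lower $\mu$, so the pair is already tight. By \S\ref{sec:lc} and \S\ref{sec:cubic}, its lattice type is $\lambda_{n,d}$.
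\end{remark}

\begin{remark}
For lattice-generic $B$, the sets $\ZZZ_n(B)$ with $n\le3$ depend only on $[\EEE,h,\Lambda]$, as stated in \cite[Theorem 3.2]{Sh}. Hence so do the hypotheses of Theorem \ref{thm:cubic}. Indeed, $kh+\sum_{e\in\EEE}e^\vee$ is ample for large $k$. The monoid of effective classes is generated by the vectors of square at least $-2$ that are positive on this class. This monoid determines the classes of $(-2)$-curves, which are its indecomposable roots. By (K4), it also determines the classes of smooth elliptic curves. Corollary \ref{cor:lift} then singles out $\ZZZ_n(B)$.
\end{remark}

\begin{remark}
The six $ADE$-types with $n=2$ are the singularities of the quotients of $K3$ surfaces by symplectic automorphisms of order $d$, which Nikulin determined in \cite{N2}. Lemma \ref{lem:sp} is modeled on his count of $24/(p+1)$ fixed points for an automorphism of prime order $p$.
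\end{remark}

\begin{remark}
The enumeration in \cite{Sh} has further consequences that are not part of the classification up to specialization, and that we have not reproved. Among them are the numbers of lattice types in the various configuration types, and the fact that lattice types in one configuration type are distinguished by their numbers of $Z$-splitting lines and conics \cite[Theorem 3.5]{Sh}.
\end{remark}

\end{document}
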